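\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}\\}

\begin{document}

\title[Self-similar fractional thin films and hydraulic fractures]
{Self-similar solutions to the fractional thin film equation and penny-shaped hydraulic fractures}
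\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radial self-similar solutions of $\partial_tu=\operatorname{div}(u^n\nabla(-\Delta)^su)$ in $\R^d$, with zero contact angle and possibly fed by a point source, are governed by the singular nonlocal problem
\[
(P_\gamma)\left\{\begin{array}{l}
-U^nP'=\beta rU+\gamma r^{1-d}\int_r^RU(\rho)\rho^{d-1}\dd\rho\quad\mbox{for }0<r=|x|<R,\\[3pt]
P=(-\Delta)^sU\mbox{ and }U>0\mbox{ in }B_R,\qquad U\equiv0\mbox{ in }\R^d\setminus B_R,\\[3pt]
U=o((R-r)^s)\mbox{ as }r\to R^-.
\end{array}\right.
\]
Here $s>0$, $n>0$, $\gamma\ge0$ is the growth exponent of the mass, and $\beta=\frac{1+n\gamma}{nd+2s+2}$.

For $\gamma=0$, in every dimension and for every order $s>0$, we prove that there is exactly one solution of each mass if $n<2+\frac1s$ and none otherwise, and we determine its behaviour at the front. We then prove existence and uniqueness of the zero toughness penny-shaped hydraulic fracture ($d=2$, $s=\frac12$, $n=3$) for every power law injection, and also in the leak-off regime. Finally, we show that the semi-infinite fracture with toughness, viscosity and leak-off has a unique profile, and we justify its three asymptotic laws.
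\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge1$, $s>0$ and $n>0$. Our subject is the free boundary problem
\begin{equation}\label{evol}
\partial_tu-\operatorname{div}(u^n\nabla p)=Q(t)\delta_{x=0},\qquad p=(-\Delta)^su\qquad\mbox{in }\{u>0\},
\end{equation}
where $u(t,\cdot)\ge0$ has compact support in $\R^d$ and $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$. We impose the following conditions:
\begin{itemize}
\item[{\bf(h1)}] there is no flux through the front $\partial\{u>0\}$;
\item[{\bf(h2)}] $u=o({\rm dist}^s)$ at the front (zero contact angle, or zero toughness);
\item[{\bf(h3)}] the total mass is $Mt^\gamma$ with $M>0$ and $\gamma\ge0$, so that $Q(t)=\gamma Mt^{\gamma-1}$.
\end{itemize}
Self-similar solutions have the form
\[
u(t,x)=t^{\gamma-d\beta}U(t^{-\beta}x),\qquad \beta=\frac{1+n\gamma}{nd+2s+2}.
\]
When $U$ is radial, one integration of \eqref{evol} from the front leads to Problem $(P_\gamma)$. Solutions with $\gamma=0$ are said to be of source type.

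For $s=1$, \eqref{evol} is the thin film equation. Its radial source-type solutions exist exactly when $0<n<3$ and are then unique, by the work of Bernis, Peletier and Williams \cite{BPW} for $d=1$ and of Ferreira and Bernis \cite{FB} for $d\ge2$. The nonlocal theory is much less complete. Imbert and Mellet \cite{IM} constructed self-similar solutions for $d=1$, $s=\frac12$ and $1\le n<4$, found their behaviour at the front, and left uniqueness as an open problem. In higher dimensions, Segatti and V\'azquez \cite{SV} obtained explicit profiles for the linear mobility $n=1$; see \cite{DV} for uniqueness in that case. These two papers rely on a variational structure which is specific to $n=1$. For nonlinear mobilities in several dimensions, weak solutions and their speed of propagation are studied in \cite{DLST}, but we know of no construction of a self-similar solution.

The case $d=2$, $s=\frac12$, $n=3$ describes a penny-shaped crack driven through an elastic rock by a viscous fluid. Its similarity solutions were first computed by Spence and Sharp \cite{SS}. At constant injection rate the model has four limiting regimes (see the survey \cite{Det}). The two regimes dominated by toughness have uniform pressure and are explicit. The two dominated by viscosity were computed numerically by Savitski and Detournay \cite{SD} for an impermeable rock and by Madyarova \cite{Mad} for large leak-off. They are standard benchmarks for simulators. The same holds for the semi-infinite fracture of Garagash, Detournay and Adachi \cite{GDA} (see also \cite{DP}), which describes the neighbourhood of a moving front. To our knowledge, neither existence nor uniqueness has been proved for any of these three solutions.

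We settle both questions for these three problems, and for radial source-type solutions with arbitrary $d$, $s$ and $n$. We use the following notion of solution.

\begin{defi}\label{defsol}
A solution of $(P_\gamma)$ is a radial function $U\in C(\R^d)$, positive in some ball $B_R$ and zero outside, such that the restriction to $B_R$ of the distribution $P=(-\Delta)^sU$ belongs to $L^1_{\rm loc}(B_R)\cap C^1(B_R\setminus\{0\})$ and the relations in $(P_\gamma)$ hold pointwise. Its mass is $\int_{\R^d}U\dd x$.
\end{defi}

No monotonicity of $U$ and no bound on $P$ near the front are assumed. The behaviour at the front is expressed in terms of
\begin{equation}\label{kappa}
n_*=\frac{2s+1}{s+1}\qquad\mbox{and}\qquad
\kappa(z)=\frac{\Gamma(z-s)\,\Gamma(s+1-z)}{\Gamma(z+1)\,\Gamma(2s+1-z)},\quad s<\Re z<s+1.
\end{equation}
For $s=\frac12$ we have $\kappa(z)=-\frac{\tan\pi z}{z(1-z)}$, so that $\kappa(\frac23)=\frac{9\sqrt3}2$ and $\kappa(\frac58)=\frac{64}{15}(1+\sqrt2)$.

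Our first two results classify the radial source-type solutions.

\begin{theo}\label{source}
Let $d\ge1$ and $s>0$.
\begin{itemize}
\item[i)] If $0<n<2+\frac1s$, then for every $M>0$ Problem $(P_0)$ has exactly one solution of mass $M$. It is radially decreasing.
\item[ii)] If $n\ge2+\frac1s$, then $(P_0)$ has no solution.
\end{itemize}
\end{theo}

\begin{theo}\label{front}
Let $U$ be a solution of $(P_0)$. As $r\to R^-$:
\begin{itemize}
\item[i)] if $n<n_*$, then $U\sim A(R-r)^{s+1}$ for some $A>0$;
\item[ii)] if $n=n_*$, then $U\sim\big(\frac{n\beta R}{\Gamma(s)\Gamma(s+2)}\big)^{1/n}(R-r)^{s+1}|\ln(R-r)|^{1/n}$;
\item[iii)] if $n>n_*$, then $U\sim(\beta R\,\kappa(b))^{1/n}(R-r)^b$, where $b=\frac{2s+1}n$.
\end{itemize}
\end{theo}

When fluid is injected, the expression for $P'$ is nonlocal in $U$ and no longer monotone. We obtain the following.

\begin{theo}\label{inject}
Let $d=2$, $s>0$, $\gamma>0$ and $M>0$.
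\begin{itemize}
\item[i)] If $n_*<n<2+\frac1s$, then $(P_\gamma)$ has a solution of mass $M$. Every solution is radially decreasing and obeys the law in assertion iii) of Theorem~\ref{front}.
\item[ii)] If in addition $n^2\ge2+\frac2s$, then the solution of mass $M$ is unique.
\item[iii)] If $n\ge2+\frac1s$, then $(P_\gamma)$ has no solution.
\end{itemize}
\end{theo}

The values $s=\frac12$, $n=3$ satisfy the hypotheses of i) and ii). Hence:

\begin{coro}\label{penny}
Let $d=2$, $s=\frac12$ and $n=3$. For every $\gamma\ge0$ and $M>0$, Problem $(P_\gamma)$ has exactly one solution of mass $M$, and
\[
U\sim\Big(\frac{9\sqrt3}2\,\beta R\Big)^{1/3}(R-r)^{2/3}\qquad\mbox{as }r\to R^-.
\]
\end{coro}

For $\gamma=1$ we have $\beta=\frac49$, and this is the solution computed in \cite{SD}. The law at the front is the one derived formally in \cite{SS,Des}.

In the leak-off regime, the term $\partial_tu$ in \eqref{evol} is replaced by Carter's loss term $(t-t_0(x))^{-1/2}$, where $t_0(x)$ is the time at which the front reaches $x$. For a constant rate $Q$, one looks for $u=t^{1/16}U(t^{-1/4}x)$. The balance of mass gives $Q=\frac{\pi^2}2R^2$, and the first line of $(P_\gamma)$ becomes
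\begin{equation}\label{leakeq}
-rU^3P'=\int_r^R\frac{\rho\dd\rho}{\sqrt{1-(\rho/R)^4}}=\frac{R^2}2\arccos\frac{r^2}{R^2}.
\end{equation}
We call $(P_{\rm leak})$ the resulting problem, with $d=2$ and $s=\frac12$, understood as in Definition~\ref{defsol}.

\begin{theo}\label{leak}
For every $R>0$, Problem $(P_{\rm leak})$ has exactly one solution. It is radially decreasing and
$U\sim\big(\kappa(\tfrac58)\sqrt R\,\big)^{1/4}(R-r)^{5/8}$ as $r\to R^-$.
\end{theo}

The exponent $\frac58$ is due to Lenoach \cite{Len}. To state the last result we introduce, for functions on $(0,\infty)$, the operator
\begin{equation}\label{defG}
\cG f(x)=\frac1{\Gamma(s)\Gamma(s+1)}\int_0^x(x-\xi)^s\int_\xi^\infty(\eta-\xi)^{s-1}f(\eta)\dd\eta\dd\xi .
\end{equation}
For $s=\frac12$ its kernel is
\[
\frac1\pi\Big(2\sqrt{x\eta}+(x-\eta)\ln\frac{\sqrt x+\sqrt\eta}{|\sqrt x-\sqrt\eta|}\Big),
\]
the classical kernel giving the opening of a semi-infinite crack in terms of the pressure gradient. In suitable units, the problem of \cite{GDA,DP} for the opening $w>0$ at distance $x$ from the tip is
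\[
(P_\infty)\qquad w=Kx^{1/2}+\cG\big(v\,w^{-2}+\chi\,x^{1/2}w^{-3}\big)\quad\mbox{in }(0,\infty),\qquad s=\tfrac12 .
\]
The constants $K,v,\chi\ge0$ measure toughness, speed and leak-off. We set
\[
\lambda=(\lambda_1,\lambda_2,\lambda_3)=\big(K,\ (\kappa(\tfrac58)\chi)^{1/4},\ (\kappa(\tfrac23)v)^{1/3}\big),
\]
so that $\lambda_1x^{1/2}$, $\lambda_2x^{5/8}$ and $\lambda_3x^{2/3}$ are exact solutions when only one of the three effects is present.

\begin{theo}\label{tip}
Let $\lambda\in[0,\infty)^3\setminus\{0\}$.
\begin{itemize}
\item[i)] Problem $(P_\infty)$ has exactly one measurable solution $w:(0,\infty)\to(0,\infty)$.
\item[ii)] There is an absolute constant $C$ such that $C^{-1}\phi_\lambda\le w\le C\phi_\lambda$, where
\[
\phi_\lambda(x)=\max\{\lambda_1x^{1/2},\lambda_2x^{5/8},\lambda_3x^{2/3}\}.
\]
\item[iii)] There is a continuous function $\Phi$ on $[0,\infty)^3\setminus\{0\}$, homogeneous of degree one and equal to $1$ at the three coordinate vectors, such that
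\[
w(x)=\Phi(\lambda_1x^{1/2},\lambda_2x^{5/8},\lambda_3x^{2/3})\quad\mbox{for all }\lambda\mbox{ and all }x>0.
\]
\end{itemize}
\end{theo}

\begin{rema}
By assertion iii), $w$ is asymptotic to each of the three power laws wherever that law dominates the other two, uniformly in the parameters. This proves the multiscale picture of \cite{GDA}, including the intermediate $x^{5/8}$ zone.
\end{rema}

\begin{rema}
Our uniqueness statements for $(P_\gamma)$ and $(P_{\rm leak})$ concern radial profiles. We do not exclude nonradial ones, and we do not study stability. Uniqueness for $\gamma>0$ and $n^2<2+\frac2s$ is not decided here.
\end{rema}

As in \cite{FB,IM}, we turn each problem into an integral equation. We do so by factorizing $(-\Delta)^s$ on radial functions into two Abel operators, a classical device (see \cite{Rub}) which works for all $d$ and $s$. It yields an identity of Pohozaev type, a radial form of the dilation identity used in \cite{SV}. Applied to the difference of two solutions, this identity gives uniqueness for monotone nonlinearities. The injection term is absorbed by a Hardy inequality whose constant is the same for all profiles. For $n\le n_*$ we work in a cone of functions comparable to a power of the distance to the boundary, with a logarithmic factor in the borderline case, as Adimurthi, Giacomoni and Santra \cite{AGS} do for singular fractional Dirichlet problems. Their iteration of upper and lower bounds appears here as a contraction in Thompson's metric \cite{Tho}. For $n\ge2$ there is no such contraction, and the behaviour at the front rests on the following Liouville property.

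\begin{lemm}\label{liouville}
Let $s<\sigma_1\le\sigma_2\le s+\frac12$. Let $c$ and $w$ be measurable on $(0,\infty)$, with $0\le c\le Cx^{-2s-1}$ and $|w|\le C(x^{\sigma_1}+x^{\sigma_2})$. If $w+\cG(cw)=0$, then $w=0$.
\end{lemm}

Section~\ref{sec-lin} treats the linear problem and contains the proof of Lemma~\ref{liouville}. Section~\ref{sec-source} studies a general singular integral equation and proves Theorems~\ref{source} and \ref{front}. Section~\ref{sec-app} is devoted to Theorems~\ref{inject}, \ref{leak} and \ref{tip}. The factorization is proved in the appendix.

\section{The linear problem}\label{sec-lin}

We regard radial functions as functions of $y=|x|^2$, and we write
\[
h=\frac d2,\qquad\delta=1-y,\qquad L=\ln\frac e\delta .
\]
Functions on $(0,1)$ are extended by zero to $y\ge1$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants. For $a>0$ let
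\[
I^af(y)=\frac1{\Gamma(a)}\int_y^\infty(z-y)^{a-1}f(z)\dd z,\qquad D^s=(-\partial_y)^kI^{k-s},\quad k=\lfloor s\rfloor+1 .
\]
These convolution operators act on distributions on $(0,\infty)$ which vanish for large $y$. On that space $I^aI^b=I^{a+b}$, and $D^s$ is the inverse of $I^s$. We also set
\[
\cE f(y)=\frac{4^{-s}}{\Gamma(s)}\int_0^1(1-\sigma)^{s-1}\sigma^{h-1}f(\sigma y)\dd\sigma,\qquad
\cA f(y)=\frac{4^{-s}}{\Gamma(s)}\int_0^1(1-\sigma)^{s-1}\sigma^{h}f(\sigma y)\dd\sigma .
\]
Then $(\cE f)'=\cA f'$, and Fubini's theorem gives
\begin{equation}\label{dual}
\int y^{h-1}f\,I^s\eta\dd y=4^s\int y^{h+s-1}\eta\,\cE f\dd y,\qquad
\int y^{h}f\,I^s\eta\dd y=4^s\int y^{h+s}\eta\,\cA f\dd y .
\end{equation}
The Green operator of our problems is
\[
\cK g(y)=\frac1{\Gamma(s+1)}\int_y^1(z-y)^s\cA g(z)\dd z,\qquad0\le y\le1 .
\]
We call $g$ \emph{admissible} if it is continuous and positive on $(0,1)$ and $yg(y)$ is bounded near $0$. Then $\cA g$ is admissible too. If $\cA g$ is not integrable near $1$, then $\cK g=\infty$ on $[0,1)$. Otherwise $\cK g$ belongs to $C[0,1]\cap C^1(0,1)$, is strictly decreasing and vanishes at $1$.

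\begin{prop}\label{green}
Let $g$ be admissible, and let $U\in C(\R^d)$ be radial and vanish outside $B_1$. Then $U=\cK g$ if and only if $U=o(\delta^s)$ as $y\to1^-$ and the restriction to $B_1$ of $P=(-\Delta)^sU$ belongs to $L^1_{\rm loc}(B_1)\cap C^1(B_1\setminus\{0\})$ and satisfies $\partial_yP=-g$.
\end{prop}

\pf{Proposition~\ref{green}}
Suppose first that $U$ and $P$ have the stated properties, and let $F=D^sU$. Let $U_j$ be radial mollifications of $U$, and let $\eta\in C_c^\infty(0,1)$. The function $I^s\eta(|x|^2)$ belongs to $C_c^\infty(B_1)$. By Lemma~\ref{factor} and \eqref{dual},
\[
4^s\int y^{h+s-1}\eta\,D^sU_j\dd y=\int y^{h-1}I^s\eta\,(-\Delta)^sU_j\dd y .
\]
Passing to the limit and using \eqref{dual} again, we find $F=\cE P$ on $(0,1)$. Thus $F'=-\cA g<0$ on $(0,1)$, while $F=0$ on $(1,\infty)$.

Since $U=o(\delta^s)$, the functions $\xi\mapsto\eps^{-s}U(1+\eps\xi)$, which vanish for $\xi\ge0$, tend to $0$ locally uniformly as $\eps\to0$. Applying $D^s$ we get
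\begin{equation}\label{blow}
F(1+\eps\,\cdot)\to0\quad\mbox{in }\mathcal D'(\R).
\end{equation}
We test \eqref{blow} with a nonnegative function supported in $(-2,-1)$. As $F$ is monotone on $(0,1)$, this gives $F(1^-)=0$. Hence $F$ differs from the function $F_0(y)=\int_y^1\cA g$, extended by zero, by a finite combination of the Dirac mass at $1$ and its derivatives. Since $F_0$ also satisfies \eqref{blow}, this combination is zero. Therefore $U=I^sF_0=\cK g$.

Conversely, let $U=\cK g=I^sF_0$. From $F_0(1^-)=0$ we get $U=o(\delta^s)$. Since $\cE1$ is a positive constant, $-g$ has a primitive $P_0$ with $\cE P_0=F_0$ on $(0,1)$. Both $P_0$ and $F_0$ are $O(|\ln y|)$ near $0$. Let $\psi\in C_c^\infty(B_1)$ be radial and let $\eta=D^s\psi$. Then $\eta$ is supported in a compact subset of $[0,1)$, and $\eta=\cE(-\Delta)^s\psi$ is bounded by Lemma~\ref{factor}. Two applications of \eqref{dual} give
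\[
\int y^{h-1}U(-\Delta)^s\psi\dd y=4^s\int y^{h+s-1}F_0\,\eta\dd y=4^s\int y^{h+s-1}\eta\,\cE P_0\dd y=\int y^{h-1}P_0\,\psi\dd y .
\]
So $(-\Delta)^sU=P_0$ in $B_1$.
\qed

\medskip
The next lemma describes $\cK$ near the front. Two Beta integrals show that
\begin{equation}\label{power}
\cG(x^{z-2s-1})=\kappa(z)\,x^z\qquad\mbox{for }s<\Re z<s+1 .
\end{equation}

\begin{lemm}\label{estimates}
Let $g$ be admissible. Asymptotic relations refer to $y\to1^-$.
\begin{itemize}
\item[i)] If $g=O(\delta^{-a})$ with $a<s$, then $\delta^{-s-1}\cK g$ has a finite positive limit.
\item[ii)] If $0\le\ell<1$, then $\cK(\delta^{-s}L^{-\ell})\sim\dfrac{4^{-s}}{(1-\ell)\Gamma(s)\Gamma(s+2)}\,\delta^{s+1}L^{1-\ell}$.
\item[iii)] If $g=O(\delta^{b-2s-1})$ with $s<b<s+1$, then $\cK g=O(\delta^b)$. If moreover $\eps_j\to0^+$ and $\eps_j^{2s+1-b}g(1-\eps_jx)\to f(x)$ for all $x>0$, then
\[
\eps_j^{-b}\,\cK g(1-\eps_jx)\to4^{-s}\cG f(x)\quad\mbox{for all }x>0 .
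\]
\item[iv)] There is $c>0$ such that $\big(\cK{\bf 1}_{(y,\,y+\delta/2)}\big)(y)\ge c\,\delta^{2s+1}$ for all $y\in[0,1)$.
\end{itemize}
\end{lemm}

\pf{Lemma~\ref{estimates}}
In i) we may assume $a\ge0$. Then $g(\sigma y)\le C\sigma^{-1}(1-\sigma)^{-a}$ for $y\ge\frac12$. By dominated convergence $\cA g$ has a finite positive limit at $1$, and i) follows.

For ii) and iii) we write
\begin{equation}\label{Anear}
\cA g(1-\delta)=\frac{4^{-s}(1-\delta)^{-h-s}}{\Gamma(s)}\int_\delta^1(\xi-\delta)^{s-1}(1-\xi)^hg(1-\xi)\dd\xi .
\end{equation}
Let $g=\delta^{-s}L^{-\ell}$ and fix $\Lambda$ large. The ranges $\xi<\Lambda\delta$ and $\xi>1/\Lambda$ give bounded contributions. Between them the integrand is $(1+O(1/\Lambda))\,\xi^{-1}\ln^{-\ell}(e/\xi)$. Hence $\cA g\sim4^{-s}L^{1-\ell}/((1-\ell)\Gamma(s))$, and ii) follows by integration.

In iii), the range $\xi>\frac12$ contributes $O(1)=o(\delta^{b-s-1})$. In the remaining range we put $\delta=\eps_jx$ and $\xi=\eps_j\eta$. After multiplication by $\eps_j^{s+1-b}$, the integrand is at most $C(\eta-x)^{s-1}\eta^{b-2s-1}$, which is integrable on $(x,\infty)$ because $b<s+1$. Thus $\cA g=O(\delta^{b-s-1})$ and
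\[
\eps_j^{s+1-b}\cA g(1-\eps_jx)\to\frac{4^{-s}}{\Gamma(s)}\int_x^\infty(\eta-x)^{s-1}f(\eta)\dd\eta .
\]
As $b>s$, the function $x^{b-s-1}$ is integrable near $0$. A second use of dominated convergence gives iii).

Finally, if $y<z<y+\frac\delta2$, then $1-\frac yz\ge z-y$. Keeping only $1-\sigma<\frac{z-y}2$ in the definition of $\cA$, we get $\cA{\bf 1}_{(y,\,y+\delta/2)}(z)\ge c(z-y)^s$. This implies iv).
\qed

\medskip
Uniqueness in the ball will follow from the next two facts.

\begin{lemm}\label{poho}
Let $g_1,g_2$ be admissible, and assume that $U_i=\cK g_i$ is finite for $i=1,2$.
\begin{itemize}
\item[i)] The integral $\int_0^1y^h(g_1-g_2)(U_1-U_2)\dd y$ converges absolutely. It is positive unless $U_1=U_2$.
\item[ii)] On $(0,1)$ we have $|U_1'|\;I^1U_1\ge\frac s{s+1}\,U_1^2$.
\end{itemize}
\end{lemm}

\pf{Lemma~\ref{poho}}
Let $F_i(y)=\int_y^1\cA g_i$, so that $U_i=I^sF_i$. By \eqref{dual},
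\[
\int_0^1y^hg_iU_j\dd y=-4^s\int_0^1y^{h+s}F_i'F_j\dd y<\infty .
\]
The function $F=F_1-F_2$ vanishes at $1$ and is $O(|\ln y|)$ near $0$. Therefore
\[
\int_0^1y^h(g_1-g_2)(U_1-U_2)\dd y=-4^s\int_0^1y^{h+s}F'F\dd y=4^s\,\frac{h+s}2\int_0^1y^{h+s-1}F^2\dd y,
\]
which proves i).

For ii), set $\mu_a=\int_y^1(z-y)^a\cA g_1(z)\dd z$. Then
\[
|U_1'|=\frac{\mu_{s-1}}{\Gamma(s)},\qquad U_1=\frac{\mu_s}{\Gamma(s+1)},\qquad I^1U_1=\frac{\mu_{s+1}}{\Gamma(s+2)},
\]
and $\mu_s^2\le\mu_{s-1}\mu_{s+1}$ by the Cauchy--Schwarz inequality.
\qed

\medskip
We now turn to the half-line.

\pf{Lemma~\ref{liouville}}
{\it Step 1: $\Re\kappa(z)\ge0$ for $s<\Re z\le s+\frac12$.} By the reflection formula,
\[
\frac1{\kappa(z)}=\frac{\sin\pi(z-s)}\pi\,\Gamma(z+1)\,\Gamma(2s+1-z).
\]
The right-hand side is holomorphic near the strip $s\le\Re z\le s+\frac12$, and by Stirling's formula it grows at most polynomially there. At $z=s+i\omega$ and $z=s+\frac12+i\omega$ it equals, respectively,
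\[
\frac{i\sinh\pi\omega}\pi\,|\Gamma(s+1+i\omega)|^2\qquad\mbox{and}\qquad
\frac{\cosh\pi\omega}\pi\,\big(s+\tfrac12+i\omega\big)\,|\Gamma(s+\tfrac12+i\omega)|^2 .
\]
Both have nonnegative real part. The claim follows from the Phragm\'en--Lindel\"of principle.

{\it Step 2: invertibility in weighted spaces.} The kernel of $\cG$ is nonnegative and homogeneous of degree $2s$. So in the variable $\tau=\ln x$ we have $\cG(x^{-2s-1}f)=k*f$ with $k\ge0$, and \eqref{power} says that $\int k(\tau)e^{-z\tau}\dd\tau=\kappa(z)$. Let $q=x^{2s+1}c$, a bounded nonnegative function, and set
\[
k_z=e^{-z\tau}k,\qquad T_zf=f+k_z*(qf).
\]
The operators $T_z$ are bounded on $L^2(\R)$ and depend holomorphically on $z$ for $s<\Re z<s+1$.

Let $\sigma\in(s,s+\frac12]$. The Fourier transform of $k_\sigma$ is $\kappa(\sigma+i\omega)$. By Step 1, the operator $f\mapsto f+\sqrt q\,k_\sigma*(\sqrt qf)$ is coercive, hence invertible. Since $I+AB$ is invertible whenever $I+BA$ is, $T_\sigma$ is invertible. Invertibility being an open condition, this remains true for $\sigma$ in an open interval $J\subset(s,s+1)$ containing $(s,s+\frac12]$. Equivalently, $Tf=f+k*(qf)$ defines an isomorphism of $X_\sigma=e^{\sigma\tau}L^2(\R)$ for each $\sigma\in J$.

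{\it Step 3: the inverses agree.} We have $T_{\sigma+i\omega}=e^{-i\omega\tau}T_\sigma e^{i\omega\tau}$. Let $f\in L^2$ have compact support. The map $z\mapsto e^{z\tau}T_z^{-1}(e^{-z\tau}f)\in L^2_{\rm loc}$ is holomorphic for $\Re z\in J$ and does not depend on $\Im z$. It is therefore constant. By density, for $\sigma,\sigma'\in J$ the inverses of $T$ on $X_\sigma$ and on $X_{\sigma'}$ coincide on $X_\sigma\cap X_{\sigma'}$.

To conclude, choose $\sigma,\sigma'\in J$ with $\sigma<\sigma_1$ and $\sigma'>\sigma_2$. Then $w_-=w{\bf 1}_{\{\tau<0\}}\in X_\sigma$ and $w_+=w{\bf 1}_{\{\tau\ge0\}}\in X_{\sigma'}$. The equation reads $Tw_-=-Tw_+$, and this function lies in both spaces. By Step 3, $w_-=-w_+$. So $w=0$ almost everywhere, and then everywhere by the equation.
\qed

\begin{coro}\label{wave}
Let $a_0,\nu>0$, $s<b<s+1$ and $\mu=b(\nu+1)-2s-1$. Assume that $\nu<1$ or $b\le s+\frac12$. If $w\asymp x^b$ and $w=\cG(a_0x^\mu w^{-\nu})$ in $(0,\infty)$, then $w=(a_0\kappa(b))^{1/(\nu+1)}x^b$.
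\end{coro}

\pf{Corollary~\ref{wave}}
By \eqref{power}, the stated function $w_0$ is a solution. If $\nu<1$, the positivity of $\cG$ gives $\sup|\ln(w/w_0)|\le\nu\sup|\ln(w/w_0)|$, so $w=w_0$. If $b\le s+\frac12$, the mean value theorem gives $w-w_0+\cG(c\,(w-w_0))=0$ with $c\asymp x^{\mu-b(\nu+1)}=x^{-2s-1}$. We then apply Lemma~\ref{liouville} with $\sigma_1=\sigma_2=b$.
\qed

\section{Source-type solutions}\label{sec-source}

If $U$ solves $(P_\gamma)$ with radius $1$, then $R^{(2s+2)/n}U(x/R)$ solves it with radius $R$, and conversely. This scaling multiplies the mass by $R^{d+(2s+2)/n}$. Solutions of a given mass are thus in one-to-one correspondence with solutions of radius $1$, and we take $R=1$ from now on. When $\gamma=0$ or $d=2$, Proposition~\ref{green} shows that $(P_\gamma)$ is equivalent to
\begin{equation}\label{inteq}
U=\cK\Big(\frac\beta2\,U^{1-n}+\frac\gamma{4y}\,U^{-n}I^1U\Big).
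\end{equation}
Here and below, solutions of such equations are continuous on $[0,1]$ and positive on $[0,1)$. They are automatically decreasing.

To cover $(P_{\rm leak})$ at the same time, we consider the more general equation
\begin{equation}\label{general}
U=\cK N[U],\qquad N[U]=a(y)\,U^{-\nu}+\frac\gamma{4y}\,U^{-\nu-1}I^1U .
\end{equation}
We assume that $\nu>0$, that $\gamma,\mu\ge0$ with $\gamma\mu=0$, and that $a\in C(0,1)$ satisfies
\[
c\,\delta^\mu\le a\le Cy^{-1}\delta^\mu,\qquad a\sim a_0\delta^\mu\mbox{ as }y\to1^-,
\]
for positive constants $c$, $C$, $a_0$. We put $b=\frac{2s+1+\mu}{\nu+1}$.

\begin{prop}\label{singular}
\begin{itemize}
\item[i)] If $b\le s$, then \eqref{general} has no solution.
\item[ii)] Let $s<b<s+1$, and assume that $\nu<1$ or $b\le s+\frac12$. Then \eqref{general} has a solution. Every solution satisfies $U\asymp\delta^b$ and
\[
U\sim\big(4^{-s}a_0\kappa(b)\big)^{1/(\nu+1)}\delta^b\quad\mbox{as }y\to1^- .
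\]
\item[iii)] If $\gamma=0$, then \eqref{general} has at most one solution.
\end{itemize}
\end{prop}

\pf{Proposition~\ref{singular}}
Let $V$ be continuous, positive and nonincreasing on $[0,1)$. Then $I^1V\le\delta V$. Together with assertion iv) of Lemma~\ref{estimates}, this gives
\begin{equation}\label{twobounds}
\cK N[V]\ge c_1\,\delta^{b(\nu+1)}V^{-\nu},\qquad N[V]\le C_1\,y^{-1}\delta^\mu V^{-\nu},
\end{equation}
with constants independent of $V$. Define $\eps>0$ by $\eps^{\nu+1}=c_1$. By the first inequality, every solution satisfies $U\ge\eps\delta^b$. Since also $U=o(\delta^s)$, assertion i) follows.

We next prove existence in ii). Let $g_0=C_1\eps^{-\nu}y^{-1}\delta^{b-2s-1}$. By \eqref{twobounds}, $N[V]\le g_0$ whenever $V\ge\eps\delta^b$. By Lemma~\ref{estimates}, $\cK g_0\le C\delta^b$. Let $\mathcal C$ be the closed convex set of nonincreasing $U\in C[0,1]$ with $0\le U\le\cK g_0$, and let
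\[
SU=\cK N\big[\max\{U,\eps\delta^b\}\big],\qquad U\in\mathcal C .
\]
The operator $\cK$ maps nonnegative functions to nonincreasing ones. Hence
\[
0\le SU(y)-SU(y')\le\cK g_0(y)-\cK g_0(y')\qquad\mbox{for }0\le y\le y'\le1 .
\]
So $S(\mathcal C)$ is an equicontinuous subset of $\mathcal C$. The map $S$ is continuous by dominated convergence, since $\|\cK f\|_\infty\le\cK|f|(0)$. By Schauder's theorem it has a fixed point $U$. If $U<\eps\delta^b$ at some point, then \eqref{twobounds} gives $U\ge c_1\eps^{-\nu}\delta^b=\eps\delta^b$ at that point, a contradiction. Thus $U$ solves \eqref{general}.

Now let $U$ be any solution. We know that $U\ge\eps\delta^b$, whence $N[U]\le g_0$ and $U\le C\delta^b$. Given $\eps_j\to0^+$, the functions $\eps_j^{-b}U(1-\eps_jx)$ are nondecreasing in $x$. By Helly's theorem, a subsequence converges pointwise to some $w\asymp x^b$. The second term of $N[U]$ is $O(\delta)$ times the first, so along this subsequence
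\[
\eps_j^{2s+1-b}N[U](1-\eps_jx)\to a_0x^\mu w(x)^{-\nu}.
\]
By assertion iii) of Lemma~\ref{estimates}, $w=\cG(4^{-s}a_0x^\mu w^{-\nu})$. Corollary~\ref{wave} gives $w(1)^{\nu+1}=4^{-s}a_0\kappa(b)$. As the sequence $(\eps_j)$ was arbitrary, ii) is proved.

Finally, if $\gamma=0$, two solutions satisfy $(N[U_1]-N[U_2])(U_1-U_2)\le0$ pointwise. They coincide by Lemma~\ref{poho}.
\qed

\pf{Theorems~\ref{source} and \ref{front}}
We must solve $U=TU$, where $TU=\frac\beta2\cK(U^{1-n})$. For $n>1$ this is \eqref{general} with $\nu=n-1$, $\gamma=\mu=0$, $a=\frac\beta2$ and $b=\frac{2s+1}n$. Proposition~\ref{singular} gives uniqueness for all $n>1$ and nonexistence for $n\ge2+\frac1s$.

{\it Case 1: $n_*<n<2+\frac1s$.} Here $s<b<s+1$. If $n<2$ then $\nu<1$, and if $n\ge2$ then $b\le s+\frac12$. So a solution exists, and $U^n\sim2^{-2s-1}\beta\kappa(b)\,\delta^{2s+1}$. Since $\delta\sim2(1-r)$, this is assertion iii) of Theorem~\ref{front} for $R=1$. The factor $R$ in the general formula comes from the scaling.

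{\it Case 2: $0<n\le n_*$.} Let
\[
\phi=\delta^{s+1}\ \mbox{ if }n<n_*,\qquad\phi=\delta^{s+1}L^{1/n}\ \mbox{ if }n=n_*,
\]
and let $C_\phi^+$ be the cone of functions $U\in C[0,1]$ with $U\asymp\phi$ on $[0,1)$. It is complete for the distance $\sup|\ln(U_1/U_2)|$. If $n<n_*$, then $\phi^{1-n}=\delta^{-a}$ with $a=(s+1)(n-1)<s$. If $n=n_*$, then $\phi^{1-n}=\delta^{-s}L^{-\ell}$ with $1-\ell=\frac1n$. In both cases $T\phi\in C_\phi^+$ by Lemma~\ref{estimates}. Since $\cK$ is linear and positive, $T$ maps $C_\phi^+$ into itself with Lipschitz constant $|1-n|<1$. So $T$ has a unique fixed point in $C_\phi^+$.

If $n\le1$, then $U^{1-n}$ is bounded for every solution $U$, so $U\in C_\phi^+$ by assertion i) of Lemma~\ref{estimates}. This gives uniqueness for $n\le1$ as well, and Theorem~\ref{source} is proved. The same assertion, applied to the fixed point, gives i) of Theorem~\ref{front}.

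It remains to find the constant for $n=n_*$. Let $0<A_-\le A_+<\infty$ be the lower and upper limits of $U/\phi$ at $y=1$, and let $B=\frac{2^{-2s-1}n\beta}{\Gamma(s)\Gamma(s+2)}$. Changing $U^{1-n}$ by a bounded function changes $TU$ by $O(\delta^{s+1})=o(\phi)$. So assertion ii) of Lemma~\ref{estimates} yields
\[
A_+\le BA_-^{1-n},\qquad A_-\ge BA_+^{1-n}.
\]
Thus $A_+/A_-\le(A_+/A_-)^{n-1}$. As $n<2$, we get $A_+=A_-=B^{1/n}$, which is assertion ii) of Theorem~\ref{front}.
\qed

\section{Applications to hydraulic fractures}\label{sec-app}

We begin with the problem with injection.

\pf{Theorem~\ref{inject}}
Equation \eqref{inteq} is \eqref{general} with $\nu=n-1$, $\mu=0$ and $a=\frac\beta2$. Assertions i) and iii) follow from Proposition~\ref{singular}, exactly as for $\gamma=0$.

To prove ii), let $U_1,U_2$ be two solutions. Set $W=U_1-U_2$ and $Z=I^1W$, so that $Z'=-W$. Since $n>1$, we have $(U_1^{1-n}-U_2^{1-n})W\le0$. By assertion i) of Lemma~\ref{poho} with $h=1$, it is enough to prove that
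\begin{equation}\label{goal}
\int_0^1\big(U_1^{-n}I^1U_1-U_2^{-n}I^1U_2\big)W\dd y\le0 .
\end{equation}
For $\theta\in[0,1]$ let $V=U_2+\theta W$ and $m=I^1V$. The left-hand side of \eqref{goal} equals $\int_0^1(Y-nX)\dd\theta$, where
\[
X=\int_0^1V^{-n-1}m\,W^2\dd y,\qquad Y=\int_0^1V^{-n}WZ\dd y .
\]
All the integrands are bounded. Indeed $V\asymp\delta^b$, $m\asymp\delta^{b+1}$, $W=O(\delta^b)$ and $Z=O(\delta^{b+1})$ uniformly in $\theta$, and $(2-n)b+1=2(b-s)>0$.

Fix $\theta$. The function $V$ is decreasing, and $V^{-n}Z^2\to0$ as $y\to1$. An integration by parts gives
\[
Y=\frac12V(0)^{-n}Z(0)^2+\frac n2\int_0^1V^{-n-1}|V'|Z^2\dd y .
\]
Moreover $V=\cK\big(\theta N[U_1]+(1-\theta)N[U_2]\big)$, so $|V'|\ge\frac s{s+1}V^2/m$ by assertion ii) of Lemma~\ref{poho}. Hence
\[
Y\ge\frac{ns}{2(s+1)}\int_0^1\frac{V^{1-n}Z^2}m\dd y .
\]
By the Cauchy--Schwarz inequality,
\[
Y^2\le X\int_0^1\frac{V^{1-n}Z^2}m\dd y\le\frac{2(s+1)}{ns}\,XY .
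\]
As $Y\ge0$ and $n^2\ge2+\frac2s$, we obtain $Y\le\frac{2(s+1)}{ns}X\le nX$. This proves \eqref{goal}.
\qed

\pf{Theorem~\ref{leak}}
The scaling $U\mapsto R^{3/4}U(x/R)$ reduces the problem to $R=1$. By Proposition~\ref{green} and \eqref{leakeq}, $(P_{\rm leak})$ is then equivalent to
\[
U=\cK\Big(\frac{\arccos y}{4y}\,U^{-3}\Big).
\]
This is \eqref{general} with $s=\frac12$, $\nu=3$, $\gamma=0$, $\mu=\frac12$ and $a_0=\frac{\sqrt2}4$, so that $b=\frac58\in(s,s+\frac12]$. Proposition~\ref{singular} gives existence, uniqueness and
\[
U^4\sim2^{-5/2}\kappa(\tfrac58)\,\delta^{5/2}\sim\kappa(\tfrac58)(1-r)^{5/2}.
\]
The formula for general $R$ follows by scaling.
\qed

\pf{Theorem~\ref{tip}}
In this proof $s=\frac12$, and $c_1$, $\eps$, $C$ denote absolute constants. Let $S[w]$ be the right-hand side of $(P_\infty)$. By \eqref{defG}, $\cG$ maps nonnegative functions to nondecreasing ones, so every solution is nondecreasing.

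{\it Step 1: bounds.} By homogeneity, $(\cG{\bf 1}_{(x/2,x)})(x)$ is a positive multiple of $x^2$. So for every positive nondecreasing $V$,
\[
S[V]\ge\lambda_1x^{1/2}+c_1\big((\lambda_2x^{5/8})^4V^{-3}+(\lambda_3x^{2/3})^3V^{-2}\big).
\]
Choose $\eps>0$ with $\min\{1,c_1\eps^{-3},c_1\eps^{-2}\}>\eps$. Then, at every $x>0$,
\begin{equation}\label{barrier}
V(x)\le\eps\phi_\lambda(x)\quad\Longrightarrow\quad S[V](x)>\eps\phi_\lambda(x).
\end{equation}
In particular every solution satisfies $w>\eps\phi_\lambda$. On the other hand, if $V\ge\eps\phi_\lambda$, then
\begin{equation}\label{major}
v\,V^{-2}+\chi\,x^{1/2}V^{-3}\le C\big(\lambda_3x^{-4/3}+\lambda_2x^{-11/8}\big).
\end{equation}
By \eqref{power}, the function $S[V]$ and its increments are then bounded by the function
\[
\psi_\lambda=C(\lambda_1x^{1/2}+\lambda_2x^{5/8}+\lambda_3x^{2/3})
\]
and its increments. This proves ii).

{\it Step 2: existence.} Give $C[0,\infty)$ the topology of locally uniform convergence, and consider the closed convex set of nondecreasing $w$ with $0\le w\le\psi_\lambda$. By Step 1, the map $w\mapsto S[\max\{w,\eps\phi_\lambda\}]$ sends this set into an equicontinuous subset of itself. It is continuous by \eqref{major} and dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $w$. By \eqref{barrier}, $w>\eps\phi_\lambda$ on $(0,\infty)$, so $w$ solves $(P_\infty)$.

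{\it Step 3: uniqueness.} If $w_1,w_2$ are solutions, then $W=w_1-w_2$ satisfies $W+\cG(cW)=0$, where by the mean value theorem
\[
0\le c\le2v(\eps\phi_\lambda)^{-3}+3\chi x^{1/2}(\eps\phi_\lambda)^{-4}\le Cx^{-2}.
\]
The term $Kx^{1/2}$ cancels in $W$, so \eqref{major} gives $|W|\le C(\lambda_2x^{5/8}+\lambda_3x^{2/3})$. Lemma~\ref{liouville} with $\sigma_1=\frac58$ and $\sigma_2=\frac23$ shows that $W=0$. This proves i).

{\it Step 4: dependence on the parameters.} Write $w_\lambda$ for the solution and let $\Phi(\lambda)=w_\lambda(1)$. Suppose that $\lambda^j\to\lambda\ne0$. By Step 1 the sequence $(w_{\lambda^j})$ is relatively compact in $C[0,\infty)$, and each limit point is at least $\eps\phi_\lambda$. By \eqref{major} and dominated convergence, each limit point solves $(P_\infty)$ with parameter $\lambda$, hence equals $w_\lambda$. So $\Phi$ is continuous.

For $t>0$ we have $(\cG f)(tx)=t^2\,\cG(f(t\,\cdot))(x)$. Uniqueness therefore gives
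\[
w_{t\lambda}=t\,w_\lambda,\qquad w_\lambda(tx)=w_{(\lambda_1t^{1/2},\,\lambda_2t^{5/8},\,\lambda_3t^{2/3})}(x).
\]
Taking $x=1$, we obtain the homogeneity of $\Phi$ and the formula in iii). Finally, if $\lambda$ is a coordinate vector, then $w_\lambda=\phi_\lambda$ by \eqref{power}, so $\Phi(\lambda)=1$.
\qed

\appendix
\section{}

For $2s<d$, the following lemma is a form of the known expression of radial Riesz potentials through fractional integrals \cite{Rub}. We give a proof valid for all $d\ge1$ and $s>0$.

\begin{lemm}\label{factor}
If $\psi$ is a radial Schwartz function on $\R^d$, then $\cE(-\Delta)^s\psi=D^s\psi$ for all $y>0$.
\end{lemm}

\pf{Lemma~\ref{factor}}
First let $\psi=e^{-t|x|^2}$ with $t>0$. Its Fourier transform is a Gaussian. It follows that $(-\Delta)^s\psi$ is an entire function of $y$ and that
\[
(-\Delta)^a\psi(0)=(4t)^a\,\frac{\Gamma(h+a)}{\Gamma(h)}\qquad\mbox{for all }a\ge0 .
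\]
Since $\Delta^k|x|^{2k}=4^kk!\,\Gamma(h+k)/\Gamma(h)$, we deduce
\[
(-\Delta)^s\psi=(4t)^s\sum_{k\ge0}\frac{\Gamma(h+s+k)}{\Gamma(h+k)}\,\frac{(-ty)^k}{k!}.
\]
As $\cE y^k=4^{-s}\frac{\Gamma(h+k)}{\Gamma(h+s+k)}y^k$, this gives $\cE(-\Delta)^s\psi=t^se^{-ty}=D^s\psi$.

Now fix $y>0$. The difference of the two sides is a continuous linear form on radial Schwartz functions. Composing it with the average over $O(d)$, we obtain an $O(d)$-invariant tempered distribution which vanishes on $e^{-t|x|^2}$ for every $t>0$. By differentiation in $t$, it vanishes on all the functions $|x|^{2k}e^{-|x|^2/2}$. By invariance, it then vanishes on all Hermite functions. Hence it is zero.
\qed

\end{document}
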